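# Circles and Clifford algebras: a short proof with two derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timorin proved that a smooth local projection taking lines through the origin to circles yields the same circles as a Hopf map built from a Clifford module. We give a short, self-contained proof. The idea is to linearize the equation of the circles along the kernel of the differential, which leaves one identity between two matrices. The proof uses neither complexification nor derivatives of order above two. It therefore gives the theorem for $C^2$ maps. The theorem fails for $C^{1,1}$ maps.

## 1. The theorem and its earlier proofs

Let $n\ge2$, and let the Euclidean space $\mathbb R^n$ be linearly embedded in $\mathbb R^{r+n}$. A *vector line* is a line through $0$. A *circle* is a round circle, a straight line or a point. A germ $\Phi$ at $0$ *takes vector lines to circles* if, for some ball $U$ centred at $0$, the set $\Phi(\ell\cap U)$ lies in a circle for every vector line $\ell$. Section 3.2 treats the variant in which $U$ may depend on $\ell$.

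For a Euclidean space $V$, the algebra $\operatorname{Cliff}(V)$ is generated by $V$ subject to $v^2=-\|v\|^2$. A representation of it in $\mathbb R^n$ is *compatible* with the metric if each element of $\mathbb R\oplus V$ multiplies all lengths by a common factor.

**Theorem.** *Let $\Phi:(\mathbb R^{r+n},0)\to(\mathbb R^n,0)$ be a $C^2$ germ that is the identity on $\mathbb R^n$ and takes vector lines to circles. Then there are a Euclidean space $V$, a compatible representation $\phi$ of $\operatorname{Cliff}(V)$ in $\mathbb R^n$, and a linear map $\iota:\mathbb R^{r+n}\to V\times\mathbb R^n$, identical on $\mathbb R^n$, with the following property. If*
$$F(v,x)=\phi(1-v)^{-1}x,$$
*then $F\circ\iota$ takes the germ of every vector line to the same circle as $\Phi$ does. If the images of vector lines not in $\mathbb R^n$ do not degenerate to straight lines, then $\iota$ is an embedding.*

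For smooth $\Phi$ satisfying the last hypothesis, this is the main theorem of Timorin's paper [4, Theorem 4.1].

### Previous proofs

The subject begins with Khovanskii's study of rectifiable families of circles in the plane [1], extended to three dimensions by Izadi [2]. The main difficulty in the theorem is to establish two divisibility relations for the quadratic part of $\Phi$. They appear in [4, Lemma 4.2] and as (4) below. I know of two earlier proofs of them, both due to Timorin.

* **Complex circles** ([5, §§1–2], sketched in [4]). For analytic $\Phi$, one continues $\Phi$ holomorphically and shows that complex lines go to complex circles. One then analyses the degenerate complex circles tangent to the isotropic cone.
* **Fourth-order expansion** ([3, Proposition 1.3]). This is the shorter proof. It is written for diffeomorphisms, and [4] notes that it carries over. One composes $\Phi$ with an inversion, expands using the Taylor terms of $\Phi$ through order four, and restricts to the complex isotropic cone. The third-order condition gives the first relation. A division lemma then controls the cubic term, and the fourth-order condition gives the second relation.

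Two more facts are needed to finish. One is that $\Phi$ sends $\ker d_0\Phi$ to $0$; for non-analytic maps, [4] only indicates a proof by the implicit function theorem. The other is that $F$ takes lines to circles, which [4, §3] proves using complex and quaternionic Möbius maps.

### What is new

The new argument is in Steps 2 and 3 below. Instead of expanding to high order at the origin, we let $x\to0$ in the exact equation of the circles, at a fixed point of the kernel. This shows that the kernel collapses and produces the matrix identity (3). Both divisibility relations follow from (3) in a few lines of real algebra. The same equation of circles also handles $F$.

No inversion, complexification, cubic or quartic Taylor term, or quaternion is needed. The $C^2$ statement is a by-product. The method relies on the kernel, so it does not replace [3, 5] for the more general maps treated there.

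Steps 1 and 4 are standard in substance. Equations like (1) and the irreducibility of a sum of squares are used in [2], following [1]. The passage from (4) to a Clifford module is the usual Hurwitz–Radon argument, as in [4, §6].

## 2. Proof

Write $x\wedge y$ for the vector with coordinates $x_iy_j-x_jy_i$, $i<j$. It vanishes exactly when $x$ and $y$ are linearly dependent, and
$$|x\wedge y|^2=|x|^2|y|^2-\langle x,y\rangle^2 .$$

The differential $d_0\Phi$ is a projection onto $\mathbb R^n$. Let $K$ be its kernel, and write points of $\mathbb R^{r+n}=K\oplus\mathbb R^n$ as $(\alpha,x)$. Since $\Phi(0,x)=x$, Taylor's formula reads
$$\Phi(\alpha,x)=x+A_\alpha x+\Delta(\alpha)+o(|\alpha|^2+|x|^2).$$
Here $A_\alpha$ is an $n\times n$ matrix depending linearly on $\alpha$, and $\Delta$ is quadratic.

### Step 1. The equation of the circles

Let $x\ne0$, and let $y^\perp$ denote the component of $y$ orthogonal to $x$. The circles through $0$ tangent to $x$ are the sets
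$$\{y:\ y^\perp=|y|^2k\},\qquad k\perp x .$$
Indeed, for $k=0$ this set is the line $\mathbb Rx$. Otherwise it is the circle through $0$ with centre $k/(2|k|^2)$ in the plane spanned by $x$ and $k$.

If a curve $tx+t^2b+o(t^2)$ lies in a circle, that circle is one of these sets, and comparing the $t^2$ terms gives $k=b^\perp/|x|^2$. Since $x\wedge y=x\wedge y^\perp$ determines $y^\perp$, the equation of the circle is
$$|x|^2\;x\wedge y=|y|^2\;x\wedge b. \tag{1}$$
Apply this to the curve $\Phi(t\alpha,tx)$ and put $t=1$. For $(\alpha,x)\in U$ we get
$$|x|^2\;x\wedge\Phi(\alpha,x)=|\Phi(\alpha,x)|^2\;x\wedge\bigl(A_\alpha x+\Delta(\alpha)\bigr). \tag{2}$$
This holds trivially for $x=0$ as well.

### Step 2. Let $x$ tend to zero

First we show that $\Phi(\alpha,0)=0$ whenever $(\alpha,0)\in U$. Suppose that $p=\Phi(\alpha,0)\neq0$. As $x\to0$, the left side of (2) is $O(|x|^3)$, and hence so is $x\wedge(A_\alpha x+\Delta(\alpha))$. This is a polynomial of degree at most two in $x$, so it vanishes identically. Then (2) gives $x\wedge\Phi(\alpha,\varepsilon x)=0$ for every $x$ and all small $\varepsilon\ne0$. In the limit, $x\wedge p=0$ for every $x$, which is impossible because $n\ge2$.

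Thus $\Phi(\alpha,0)=0$, and in particular $\Delta=0$.

Now fix any $\alpha\in K$ and put $A=A_\alpha$. For small $t$, let $N_t$ be the derivative of $\Phi$ with respect to $x$ at the point $(t\alpha,0)$. Since $\Phi$ is $C^2$,
$$N_t=1+tA+o(t).$$
For fixed $t$ and $x$ we have $\Phi(t\alpha,\varepsilon x)=\varepsilon N_tx+o(\varepsilon)$. Substitute $(t\alpha,\varepsilon x)$ into (2), divide by $\varepsilon^4$, and let $\varepsilon\to0$:
$$|x|^2\;x\wedge N_tx=t\,|N_tx|^2\;x\wedge Ax\qquad\text{for all }x\in\mathbb R^n. \tag{3}$$

### Step 3. Factor the identity

We claim that there are constants $a,q$ such that
$$\langle x,Ax\rangle=a|x|^2,\qquad |Ax|^2=q|x|^2. \tag{4}$$

The polynomial $|x|^2$ has no real linear factor, because it vanishes only at $0$ and $n\ge2$. So it is prime in $\mathbb R[x_1,\dots,x_n]$. By (3), either it divides every coordinate of $x\wedge Ax$, or it divides $|N_tx|^2$ for all small $t$.

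*Case 1: $x\wedge Ax=|x|^2\omega$ with $\omega$ constant.* Taking squared norms gives
$$|x|^2|Ax|^2-\langle x,Ax\rangle^2=|\omega|^2|x|^4 .$$
So the prime $|x|^2$ divides $\langle x,Ax\rangle$, and (4) holds with $q=a^2+|\omega|^2$.

*Case 2: $|N_tx|^2=c_t|x|^2$ for all small $t$.* Differentiating at $t=0$ gives the first equation of (4). Now fix a small $t\neq0$ and put $\mu=tc_t$. This is nonzero because $c_t$ is close to $1$. Identity (3) becomes
$$x\wedge(N_t-\mu A)x=0 .$$
Every nonzero vector is thus an eigenvector of $N_t-\mu A$, so $N_t=\lambda+\mu A$ for a scalar $\lambda$. Hence
$$c_t|x|^2=|N_tx|^2=(\lambda^2+2\lambda\mu a)|x|^2+\mu^2|Ax|^2,$$
which gives the second equation of (4).

### Step 4. The Clifford module

Let $S_\alpha=\frac12(A_\alpha-A_\alpha^*)$, and put
$$V=\{S_\alpha:\alpha\in K\},\qquad \|S\|^2=\tfrac1n\operatorname{tr}(S^*S),\qquad \iota(\alpha,x)=(S_\alpha,x).$$
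By (4), $S_\alpha=A_\alpha-a$ and $S_\alpha^*S_\alpha=q-a^2$ is scalar. So every $S\in V$ satisfies $S^2=-S^*S=-\|S\|^2$. The inclusion $V\subset\operatorname{End}(\mathbb R^n)$ therefore extends to a representation $\phi$ of $\operatorname{Cliff}(V)$. It is compatible, since $|(c+S)x|^2=(c^2+\|S\|^2)|x|^2$ for real $c$.

Consider the line spanned by $(\alpha,x)$, and put $S=S_\alpha$. If $x=0$, both $\Phi$ and $F\circ\iota$ send its germ to $0$. If $x\ne0$, then $\Phi$ sends it into the circle (1) with $b=A_\alpha x$, while $F\circ\iota$ sends it to the curve
$$y(t)=(1-tS)^{-1}tx=\frac{tx+t^2Sx}{1+t^2\|S\|^2}.$$
For this curve,
$$|y|^2=\frac{t^2|x|^2}{1+t^2\|S\|^2},\qquad x\wedge y=\frac{t^2\;x\wedge A_\alpha x}{1+t^2\|S\|^2},$$
so it satisfies the same equation (1). Both curves have velocity $x\neq0$ at $t=0$, so they trace the same germ of this circle.

Finally, suppose that $\iota$ is not injective, so that $S_\alpha=0$ for some $\alpha\ne0$. Then $x\wedge A_\alpha x=0$. By (1), for any $x\ne0$ the line spanned by $(\alpha,x)$ goes to the straight line $\mathbb Rx$. This proves the last assertion. ∎

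## 3. Two remarks on the hypotheses

Neither remark is used in the proof above. Both use the following observation. Any linear map identical on $\mathbb R^n$ has the form $\iota(\alpha,x)=(v_\alpha,x+L\alpha)$. If $F\circ\iota$ gives the same circles as $\Phi$ on lines not in $K$, comparing tangents gives $x\wedge L\alpha=0$ for all $x$. Hence $L=0$.

In both examples, $r=1$ and $\mathbb R^n=\mathbb C$.

### 3.1. The theorem fails for $C^{1,1}$ maps

Let
$$h(\alpha,x)=\frac{\alpha^3}{\alpha^2+|x|^2},\qquad h(0,0)=0,\qquad \Phi(\alpha,x)=\frac{x}{1-ih(\alpha,x)} .$$
The function $h$ is smooth away from the origin, and $h(t\alpha,tx)=th(\alpha,x)$ for all real $t$. So near the origin the first derivatives of $\Phi-x$ are $O(|\alpha|+|x|)$ and the second derivatives are bounded. Thus $\Phi$ is $C^{1,1}$, and $\Phi(0,x)=x$.

The $\alpha$-axis goes to $0$. For $x\neq0$, the line spanned by $(\alpha,x)$ goes to a circle of curvature $2|h(\alpha,x)|/|x|$, which is nonzero when $\alpha\ne0$. A map $F\circ\iota$ with $L=0$ gives curvature $2c|\alpha|/|x|$ for a constant $c$. Since $|h/\alpha|$ is not constant, the two families of circles differ.

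### 3.2. Neighbourhoods that depend on the line

One could ask only that each vector line have its own neighbourhood of $0$ that is mapped into a circle. For analytic $\Phi$ this is equivalent to our hypothesis, by analytic continuation along each line. For $C^\infty$ maps under this weaker hypothesis, the conclusion holds for all lines not in $K$ and can be false for lines in $K$.

*Lines not in $K$.* The same proof applies to Taylor series. The difference of the two sides of (2) vanishes near $0$ on each vector line, so its Taylor series is zero. Hence (2) holds with $\Phi$ replaced by its Taylor series.

Let $p(\alpha)=\Delta(\alpha)+\cdots$ be the part of that series not involving $x$, and sort (2) by degree in $x$. Degree one gives $|p|^2\,x\wedge\Delta=0$, which forces $\Delta=0$. Now fix $\alpha$ and substitute $t\alpha$ for it. Degree two gives
$$|p(t\alpha)|^2\;x\wedge A_\alpha x=0 .$$
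If $x\wedge A_\alpha x\equiv0$, Case 1 of Step 3 applies. Otherwise $p(t\alpha)=0$, and degree four gives (3), with $N_t=1+tA+\cdots$ a formal power series in $t$.

Case 1 is unchanged. In Case 2, apply the divisibility and eigenvector arguments to the coefficient of each power of $t$. Then $c_t$, $\lambda$ and $\mu=t+\cdots$ lie in $\mathbb R[[t]]$. The coefficient of $t$ in $|N_tx|^2=c_t|x|^2$ gives the first equation of (4). The coefficient of $t^2$ in the last display of Step 3 gives the second. Step 4 is unchanged for $x\ne0$, including the assertion about injectivity.

*Lines in $K$.* Take a smooth function $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Put $g(\alpha)=\alpha e^{-1/\alpha^2}$ and
$$\Phi(\alpha,x)=\frac{x}{1-i\alpha}+\chi\!\left(\frac{|x|^2}{\alpha^4}\right)\bigl(e^{ig(\alpha)}-1\bigr),$$
where the second term is $0$ for $\alpha=0$. That term is smooth, because $g$ and its derivatives decay faster than any power of $\alpha$. It vanishes near $0$ on every vector line other than the $\alpha$-axis $K$.

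The axis goes to an arc of the circle $|y+1|=1$, whereas any $F\circ\iota$ with $L=0$ sends it to a point. So for smooth maps, a statement about *all* vector lines, as in [4], must be read with the common neighbourhood used in Section 1.
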